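\documentclass[aps,twocolumn,notitlepage,floatfix]{revtex4}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arcoth}{arcoth}

\begin{document}

\title{A real and geodesically complete black hole in Born-Infeld gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Born-Infeld $f(T)$ gravity has a regular black hole interior, but its known exact continuation through the horizon requires a complex tetrad. We construct, for every positive mass, a real vacuum tetrad on the whole Kruskal manifold which joins this interior to an asymptotically flat exterior. The horizon lies inside a layer of constant torsion scalar. At the edges of this layer the tetrad is Lipschitz, the metric is $C^{1,1}$, and the field equations hold without surface sources. The spacetime is globally hyperbolic, its curvature invariants are bounded, and all its geodesics are complete. Among stationary layered solutions the mass determines the metric, and the loss of smoothness is unavoidable. We also express the BTZ mass previously assigned to the interior in terms of the exterior mass. It grows exponentially, and it is never small for a black hole of positive mass.
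\end{abstract}

\maketitle

\section{Introduction}

Black hole singularities can be removed from General Relativity (GR) by choosing a suitable source, or by attaching a regular core along a material shell~\cite{FMM}. It is harder to obtain the same effect from the vacuum equations of a modified theory. A regular interior is then only part of the answer, because the same solution must also contain a horizon and a distant region in which the mass can be measured.

B\"ohmer and Fiorini~\cite{BF1} found such an interior in the Born-Infeld (BI) version of $f(T)$ gravity~\cite{FF07}. Its two-spheres shrink towards a finite radius $a_c$, which is not reached in finite proper time. In~\cite{BF2} they approximated this region by a four dimensional BTZ-like metric~\cite{BTZ} with a small mass parameter $\tilde M$, and argued that the exterior is close to Schwarzschild. The continuation through the horizon was approximate, and the relation between $\tilde M$ and the exterior mass $M$ was left open.

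Later work showed that the horizon is a serious obstacle. Bahamonde et al.~\cite{Baha} obtained an exact BI black hole metric, but its tetrad is complex in the static region. This is a drawback when the tetrad is the dynamical field~\cite{Awad}. For real tetrads, DeBenedictis et al.~\cite{DIS} found obstructions to smooth horizons in the quadratic model, and Coley, Layden and L\'opez~\cite{CLL} concluded that $T$ diverges at the horizons of static spherical vacuum solutions. Frames which are regular at the horizon are available in the teleparallel equivalent of GR~\cite{LCH}. Solutions with globally constant $T$ are also known~\cite{FF11}, but they have the metrics of GR and inherit their singularities.

The purpose of this work is to construct the complete black hole. We prove that \emph{for every BI constant $\lambda<0$ and every $M>0$ there is a real tetrad on $\mathbb R^2\times\mathbb S^2$ with the following properties.}
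\begin{enumerate}
\item[(i)] It is continuous, and smooth up to each side of the hypersurfaces at two radii $a_0<r_1$. The metric is $C^{1,1}$, and $T$ is continuous with $0<T<|\lambda|/2$. The vacuum equations hold everywhere in the sense of distributions, so there are no shells.
\item[(ii)] There are two asymptotically flat ends of mass $M$, and a nondegenerate bifurcate horizon near which the tetrad is smooth. The spacetime is globally hyperbolic, its algebraic curvature invariants are bounded, and all timelike, null and spacelike geodesics are complete.
\item[(iii)] For $r<a_0$ it is exactly the interior of~\cite{BF1}. Its BTZ parameter satisfies $\tilde M>3$, and $\tilde M=8\exp[4M/a_c-2+O(a_c/M)]$ for large $M$.
\end{enumerate}
As far as we know, this is the first real, asymptotically flat and geodesically complete vacuum black hole in this theory. The main idea is to keep $T$ constant only in a layer around the horizon. There the tetrad is free to turn from the orientation required inside to the one required outside.

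Section~\ref{frames} gives the field equations and junction conditions. Sections~\ref{interior}, \ref{horizon} and \ref{exterior} treat the interior, the horizon layer and the exterior, and establish uniqueness in a stationary class. Section~\ref{global} proves completeness and extends the tetrad over the bifurcation sphere. Conclusions are drawn in Section~\ref{conclusions}. We use the conventions of~\cite{BF2}, with signature $-2$, and set $G=1$. The subscripts $r$, $X$ and $z$ denote derivatives.

\section{Spherical frames in $f(T)$-Born-Infeld gravity}
\label{frames}

The vacuum action is
\begin{equation}
I=\frac1{16\pi}\int f(T)\,e\,d^4x,\quad f=\lambda\bigl[\sqrt{1+2T/\lambda}-1\bigr],
\label{action}
\end{equation}
with $\lambda<0$. We measure lengths in units of $a_c=2|\lambda|^{-1/2}$, so that $\lambda=-4$. In terms of $w=f/4<1$,
\begin{gather}
T=4w-2w^2,\qquad \phi:=\frac{df}{dT}=\frac1{1-w},\nonumber\\
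\Lambda:=\tfrac12(T-f/\phi)=w^2 .
\label{w}
\end{gather}
The action contains only first derivatives, so it is defined for locally Lipschitz tetrads. We call a tetrad a solution if $\delta I=0$ for all smooth, compactly supported variations of its sixteen components. This is the distributional form of the field equations.

Let $\Sigma$ be a surface with coframe $\theta^0,\theta^1$, and let $\mathbf n\in\mathbb S^2\subset\mathbb R^3$. The general spherically symmetric tetrad on $\Sigma\times\mathbb S^2$ is~\cite{Hohmann,Baha}
\begin{equation}
e^{0}=\theta^0,\quad
\mathbf e=\mathbf n\,\theta^1+r(\cos\chi\,d\mathbf n+\sin\chi\,\mathbf n\times d\mathbf n),
\label{tetrad}
\end{equation}
where $r$ and $\chi$ are functions on $\Sigma$. Its metric is $(\theta^0)^2-(\theta^1)^2-r^2d\Omega^2$. Let $u,s$ be the dual frame. A dot and a prime will denote the action of $u$ and $s$, and $\dv$ the divergence on $\Sigma$. We write
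\begin{gather*}
p=\dot r,\quad q=r',\quad F=q^2-p^2,\quad c=\cos\chi,\\
\alpha=\dv s,\quad\beta=\dv u,\quad Z=\beta u-\alpha s .
\end{gather*}
Thus $d\theta^0=-\alpha\,\theta^0\wedge\theta^1$, $d\theta^1=\beta\,\theta^0\wedge\theta^1$ and $\nabla r=pu-qs$.

To find $T$ we use the identity $T=-R-2\nabla_\mu Y^\mu$, where $Y=\eta^{ab}e_a\nabla_\nu e_b^\nu$. The components of $\mathbf n$ have Laplacian $-2\mathbf n$ on the unit sphere, and their rotated gradients are Killing fields. It follows that
\begin{align*}
Y&=Z+2(\nabla r+c\,s)/r,\\
-R&=2\dv Z+2(1-F)/r^2+(4/r)\dv\nabla r .
\end{align*}
Since $\nabla_\mu Y^\mu=r^{-2}\dv(r^2Y)$, we obtain
\begin{equation}
\tfrac12r^2T=1+F-2rZ(r)-2\dv(rc\,s).
\label{T}
\end{equation}

The action and the tetrad (\ref{tetrad}) are invariant when $\mathbb S^2$ and the spatial tetrad index are rotated together. Hence $\delta I$ is unchanged if a variation is averaged over $SO(3)$. The averaged variation preserves the form (\ref{tetrad}), so it suffices to vary $\theta^0,\theta^1,r,\chi$. This is the principle of symmetric criticality~\cite{Palais}. By (\ref{w}) and (\ref{T}), $\delta I$ is proportional to the variation, at fixed $\phi$ and $\Lambda$, of the integral of
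\begin{align}
L={}&\phi(1+F-\Lambda r^2)\,\theta^0\wedge\theta^1\nonumber\\
&-2r\phi\,(p\,d\theta^1+q\,d\theta^0)+2\phi\,d(rc\,\theta^0).
\label{L}
\end{align}
Put $\delta\theta^0=A_0\theta^0+A_1\theta^1$ and $\delta\theta^1=B_0\theta^0+B_1\theta^1$. Then $\delta p=-A_0p-B_0q$ and $\delta q=-A_1p-B_1q$. After integration by parts, the coefficients of $\delta\chi$, $A_0$, $B_1$, $A_1$ and $B_0$ give, in this order,
\begin{subequations}\label{eom}
\begin{align}
\phi'\sin\chi&=0,\label{eomchi}\\
\phi(\mathcal E-2rH_{11})&=2r\phi'(q-c),\\
\phi(\mathcal E+2rH_{00})&=-2r\dot\phi\,p,\\
\phi H_{01}&=-\dot\phi(q-c)=-\phi'p .
\end{align}
\end{subequations}
Here $\mathcal E=1-F-\Lambda r^2$, and $H$ is the Hessian of $r$ on $\Sigma$:
\begin{gather*}
H_{00}=\dot p-\alpha q,\qquad H_{11}=q'-\beta p,\\
H_{01}=\dot q-\alpha p=p'-\beta q .
\end{gather*}
Diffeomorphism invariance on $\Sigma$ shows that the equation for $r$, multiplied by $dr$, is a consequence of (\ref{eom}). In our solutions $dr$ vanishes only at one point of $\Sigma$, where the fields are smooth. Thus (\ref{eom}) is the complete system.

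At a junction the integrations by parts leave two boundary terms. They are the one-form
\[
-2r\phi(p\,\delta\theta^1+q\,\delta\theta^0)+2\phi\,\delta(rc\,\theta^0)
\]
and the flux of $-2\phi\,\delta r\,(\nabla r+rZ)$. Across a hypersurface of constant $r$ the contributions of the two sides therefore cancel if
\begin{equation}
\theta^0,\ \theta^1,\ r,\ \chi,\ T,\ p,\ q,\ Z(r)\quad\text{are continuous}.
\label{junction}
\end{equation}
General variational junction conditions for $f(T)$ gravity are discussed in~\cite{VVD}.

We first look for stationary frames which are regular on the future horizon. They have the form
\begin{equation}
\theta^0=Nq\,dv-\frac{dr}Q,\qquad\theta^1=-Np\,dv+\frac{dr}Q,
\label{EF}
\end{equation}
where $N>0$, $Q=q-p>0$, and $N,p,q,\chi$ depend only on $r$. The metric is
\begin{equation}
ds^2=N^2F\,dv^2-2N\,dv\,dr-r^2d\Omega^2 .
\label{metric}
\end{equation}
Let $k=(N^2F)_r/N^2$, $n=N_r/N$ and $\ell=\phi_r/\phi$. Then $Z(r)=-k/2$ and $H=-\frac k2g-n\,dr\otimes dr$. Equation (\ref{T}) becomes
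\begin{equation}
\tfrac12r^2T=1+F+rk-2(Nrcq)_r/N,
\label{Tstat}
\end{equation}
and (\ref{eom}) reduces to
\begin{gather*}
\ell q\sin\chi=0,\qquad npq=\ell p(q-c)=\ell pq,\\
\mathcal E-rk=2rq[\ell(q-c)-nq]=2rp^2(n-\ell).
\end{gather*}
Where $\ell\ne0$ we need $q\sin\chi=pc=0$, and $p,q$ cannot both vanish. There are consequently three types of layer:
\begin{align}
\text{(I)}\quad&q=c=0,\quad n=\ell,\nonumber\\
\text{(II)}\quad&\ell=n=0,\label{types}\\
\text{(III)}\quad&p=0,\quad c=\pm1,\quad n=\ell(1-c/q).\nonumber
\end{align}
In each of them the only remaining equation is
\begin{equation}
rk=\mathcal E .
\label{constraint}
\end{equation}
We call a stationary tetrad \emph{layered} if it consists of finitely many such layers, each smooth up to its edges, with $N,p,q,\chi$ and $T$ continuous. By (\ref{constraint}), $Z(r)$ is then continuous as well, so a layered tetrad is a solution.

Type I has $F<0$ and type III has $F>0$. Therefore a regular horizon can lie only inside a layer of constant $T$. We also see that the exterior frame proposed in~\cite{BF2}, which has $p=0$, $\chi=\pi/2$ and $T=4/r^2$, violates (\ref{eomchi}).

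\section{Interior structure of the black hole: an exact description}
\label{interior}

Type I, with $\chi=\pi/2$, is the Kantowski-Sachs frame of~\cite{BF1,BF2}. Equations (\ref{Tstat}) and (\ref{constraint}) give $T/2+\Lambda=2/r^2$, which by (\ref{w}) means
\begin{equation}
w=r^{-2},\qquad r>1 .
\label{wint}
\end{equation}
We use this layer for $1<r\le a_0$ and normalize $N=\phi/\phi_0$, where $\phi_0=\phi(a_0)$. Equation (\ref{constraint}) now reads $(r\phi^2F)_r=\phi$. Its solution is
\begin{equation}
\phi^2F=\frac{x-2m}r,\qquad x=r-\arcoth r,
\label{Fint}
\end{equation}
with a constant $m$. Up to conventions and the sign of $\lambda$, this is the metric found in~\cite{Baha}. We use it only where $F<0$, and there its tetrad is real.

Introduce $t=v-\int dr/(NF)$ and $\tau=2\sqrt{2m-x}$. Without approximation,
\begin{gather}
ds^2=r\,d\tau^2-\frac{\tau^2}{4\phi_0^2r}\,dt^2-r^2d\Omega^2,\label{exact}\\
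\frac{r-1}{r+1}\,e^{2r}=e^{4m}e^{-\tau^2/2}.\nonumber
\end{gather}
As $\tau\to\infty$, this gives
\begin{equation}
r=1+Ae^{-\tau^2/2}+O(e^{-\tau^2}),\qquad A=2e^{4m-2}.
\label{A}
\end{equation}
Proper time differs from $\tau$, up to a constant, by a term which decays faster than $e^{-\tau^2/2}$. Thus $A$ is the Gaussian amplitude of~\cite{BF1,BF2}. The BTZ mass was identified in~\cite{BF2} as $4A$, so
\begin{equation}
\tilde M=8e^{4m-2}.
\label{Mtilde}
\end{equation}
The limit $\tau\to\infty$ is the product of a flat plane and a unit sphere, which is the assembly space of~\cite{BF1}. It is not locally AdS. The BTZ form results from expanding at $\tau=0$ with $A\ll1$, whereas the interior occupies $\tau\ge\tau(a_0)>0$.

The interior cannot be continued smoothly to a horizon by a real frame (\ref{EF}). Indeed, (\ref{wint}) gives $\ell\neq0$ at every finite radius. If $T$ were $C^1$, the solution would remain of type I beyond any proposed endpoint, and $F=-Q^2$ would never vanish.

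\section{Near horizon structure: a layer of constant torsion}
\label{horizon}

Fix $a_0>1$. Since $q(a_0)=0$ and type III has $q=Q>0$, the next layer must be of type II. In it $N=1$, $w=a_0^{-2}$ and $\Lambda=a_0^{-4}$, and (\ref{constraint}) gives the Schwarzschild-de Sitter function
\begin{equation}
F=1-\frac{2M_0}r-\frac{\Lambda r^2}3 .
\label{SdS}
\end{equation}
The frame must reproduce the constant value of $T$. By (\ref{Tstat}), this requires $(rcq)_r=1-r^2/a_0^2$. As $cq=0$ at $a_0$,
\begin{equation}
rcq=-P,\qquad P=\frac{(r-a_0)^2(r+2a_0)}{3a_0^2}.
\label{P}
\end{equation}

An asymptotically flat solution must leave this layer at some radius $r_1$. Since $P(r_1)>0$, it can only pass to type III with $c=-1$. In such a layer write $q=\sigma=\sqrt F$. Equations (\ref{Tstat}) and (\ref{constraint}) give
\[
\tfrac12r^2T=(1+\sigma)(1+\sigma-\Lambda r^2)/\sigma,
\]
which by (\ref{w}) is
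\begin{equation}
r^2w(w+2\sigma)=(1+\sigma)^2 .
\label{algebraic}
\end{equation}
Continuity of the frame at $r_1$ requires $\sigma=P/r$. Continuity of $T$ requires (\ref{algebraic}) with $w=a_0^{-2}$. Both conditions are expressed by the function
\begin{equation}
\Psi=r-\frac{\Lambda r^3}3-\frac{P^2}r .
\end{equation}
Using $P_r=wr^2-1$ and $\sigma=P/r$, we find $\Psi_r=(1+\sigma)^2-r^2w(w+2\sigma)$. The two conditions are therefore
\begin{equation}
2M_0=\Psi(r_1),\qquad\Psi_r(r_1)=0 .
\label{tangency}
\end{equation}

They have exactly one solution. For $r\ge a_0$,
\begin{equation}
(P^2/r)_{rr}=\frac2r\Bigl(P_r-\frac Pr\Bigr)^2+\frac{2PP_{rr}}r\ge0,
\label{convex}
\end{equation}
so $\Psi$ is strictly concave. Moreover, $\Psi_r(a_0)=1-a_0^{-2}>0$ and $\Psi\to-\infty$ at infinity. Thus $r_1>a_0$ is the unique maximum of $\Psi$. With $\rho=r_1/a_0$, the condition $\Psi_r=0$ reads
\begin{equation}
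1-\frac{\rho^2}{a_0^2}=\frac19\Bigl(5\rho^4-18\rho^2+8\rho+9-\frac4{\rho^2}\Bigr).
\label{rho}
\end{equation}
The right side is $(P^2/r)_r$, which vanishes at $\rho=1$ and increases. Hence $1<\rho<a_0$, and $\rho$ increases with $a_0$. As $a_0\to\infty$ it tends to the root $\rho_*\simeq1.655$ of $5\rho^6-18\rho^4+8\rho^3-4$.

The layer contains a horizon. We have
\begin{equation}
F=\frac{P^2}{r^2}-\frac{\Psi(r_1)-\Psi(r)}r,
\label{FP}
\end{equation}
so $F(a_0)<0<F(r_1)$. Also $(rF)_r=1-\Lambda r^2>0$ on $[a_0,r_1]$, because $\rho<a_0$. Thus $F$ has exactly one zero $r_h$ there, and $\kappa=F_r(r_h)/2>0$. Continuity of $F$ at $a_0$ fixes the interior constant:
\begin{equation}
2m=a_0-\arcoth a_0-\phi_0^2\,a_0F(a_0).
\label{m}
\end{equation}

A real frame for the layer is now explicit:
\begin{gather}
\chi=\frac\pi2\Bigl(1+\frac{r-a_0}{r_1-a_0}\Bigr),\qquad q=-\frac P{r\cos\chi},\nonumber\\
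p=-\Bigl[\frac{P^2}{r^2}\tan^2\chi+\frac{\Psi(r_1)-\Psi(r)}r\Bigr]^{1/2}.
\label{collar}
\end{gather}
It satisfies (\ref{P}), and $q^2-p^2=F$ by (\ref{FP}). At $a_0$ the function $P$ has a double zero and $\cos\chi$ a simple one, so $q$ is smooth and vanishes there. The square bracket is positive on $[a_0,r_1)$ and has a nondegenerate double zero at $r_1$. Hence $p$ is smooth on the closed interval, and $Q>0$ throughout. The frame agrees with type I at $a_0$ and with type III at $r_1$. It is smooth across $r_h$, so all torsion invariants are finite on the horizon.

Any frame solving (\ref{P}) has a kink at $a_0$. Both $c$ and $q$ vanish there, and the zero of $P$ is exactly double. Thus $c_r\neq0$ on the outer side, while $c=0$ on the inner side. No layered continuation of the interior is therefore $C^1$, although this regularity was asked for in~\cite{BF2}. The conditions (\ref{junction}) show that it is not needed.

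\section{Exterior structure and the mass}
\label{exterior}

For $r\ge r_1$ we use type III with $\chi=\pi$. This frame was introduced in~\cite{TB} and studied in the weak field in~\cite{RR}. We show that the solution starting at $r_1$ reaches infinity and is asymptotically flat.

Put $\xi=1/r$ and $S=(2\sigma+w)/(1+\sigma)$. Equation (\ref{algebraic}) is solved by
\begin{equation}
\sigma=\frac{S^2-\xi^2}\Delta,\quad w=\frac{2\xi^2}\Delta,\quad\Delta=2S-S^2+\xi^2 .
\label{param}
\end{equation}
With $\Gamma=1-(1-S)^2-\xi^2$, we have
\begin{gather*}
1-w=\Gamma/\Delta,\qquad\phi(1+\sigma)=2S/\Gamma,\\
\mathcal E=4(1-S)(S^2-\xi^2)/\Delta^2 .
\end{gather*}
The conditions $\sigma>0$ and $0<w<1$ correspond to $S>\xi$ and $\Gamma>0$. Eliminating $N$ between (\ref{types}) and (\ref{constraint}) gives
\[
\mathcal E=2r\sigma(1+\sigma)\,\partial_r\ln[\phi(1+\sigma)].
\]
This is $r\,\partial_r\ln(S/\Gamma)=(1-S)/S$, or
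\begin{equation}
(S^2-\xi^2)\,rS_r=2\xi^2S+(1-S)\Gamma .
\label{S}
\end{equation}
By (\ref{P}) and (\ref{algebraic}), the initial value at $\xi_1=1/r_1$ is
\begin{equation}
S_1=\frac{1+\sigma(r_1)}{\rho^2}=\frac13+\frac2{3\rho^3}<1 .
\label{S1}
\end{equation}
Here $S_1>\xi_1$ and $\Gamma>0$, since $\sigma(r_1)>0$ and $a_0>1$. Once $S$ is known, $N$ follows from (\ref{types}) with $N(r_1)=1$.

Equation (\ref{S}) implies
\begin{equation}
r\Gamma_r=\frac{2\Gamma(1-\Gamma)}{S^2-\xi^2}.
\label{Gamma}
\end{equation}
As long as $S>\xi$, the function $\Gamma$ increases within $(0,1)$, and hence $S<2$. The right side of (\ref{S}) is positive for $0<S\le1$, so $S\ge S_1$. Therefore $S^2-\xi^2\ge S_1^2-\xi_1^2>0$, and the solution exists for all $r\ge r_1$ with $F>0$.

Next, (\ref{Gamma}) gives
\[
r\,\partial_r\ln\frac\Gamma{1-\Gamma}=\frac2{S^2-\xi^2}\ge\frac12 .
\]
Thus $1-\Gamma=O(r^{-1/2})$ and $S=1+O(r^{-1/4})$. The middle expression is then $2+O(r^{-1/4})$, and integrating again gives $1-\Gamma=O(r^{-2})$. Consequently $y=(1-S)/\xi$ is bounded. In this variable (\ref{S}) becomes
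\begin{equation}
\frac{dy}{d\xi}=\frac{2S(1+y^2)}{S^2-\xi^2},\qquad S=1-\xi y .
\label{y}
\end{equation}
This equation is analytic at $\xi=0$, so $y$, $F$ and $N$ are analytic in $1/r$ at infinity, and $N$ tends to some $N_\infty>0$. Define $M=2y(0)$. Inserting $y=y(0)+2[1+y(0)^2]\xi+\dots$ into (\ref{param}), and restoring $a_c$, we find
\begin{align}
F&=1-\frac{2M}r-\frac{12a_c^2}{r^2}+O(r^{-3}),\nonumber\\
\frac{N^2F}{N_\infty^2}&=1-\frac{2M}r-\frac{4a_c^2}{r^2}+O(r^{-3}).
\label{asym}
\end{align}
The exterior is asymptotically flat with mass $M$, and $T\simeq8/r^2$. The corrections agree with those of~\cite{RR} for the expansion $f=T+a_c^2T^2/8+\dots$ of (\ref{action}).

It remains to see which masses occur. The function $M(a_0)$ is continuous, because (\ref{y}) is regular along each solution on the closed interval $[0,\xi_1]$. It is also strictly increasing. If $a_0$ is increased, $r_1$ increases and $S_1$ decreases. The old solution obeys $S\ge S_1$, so at the new value of $r_1$ it has the larger $S$ and the smaller $y$. Solutions of (\ref{y}) cannot cross, and the order persists at $\xi=0$.

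Suppose that $M\ge0$. Then $y\ge0$ and $S\le1$, so (\ref{y}) gives $dy/d\xi\ge2$. Hence $1-S_1\ge2\xi_1^2$. By (\ref{S1}) and $\rho<a_0$,
\[
\frac3{a_0^2}\le\rho^2-\frac1\rho<a_0^2-\frac1{a_0}.
\]
This fails for $a_0\le\sqrt2$. We conclude that
\begin{equation}
M\ge0\quad\Longrightarrow\quad a_0>\sqrt2 .
\label{sqrt2}
\end{equation}

For large $a_0$, set $\hat y=y/r_1$ and $\hat\xi=r_1\xi\in[0,1]$. The rescaled equation and its initial value depend smoothly on $a_0^{-2}$ near zero. At $a_0^{-2}=0$ the equation is $d\hat y/d\hat\xi=2\hat y^2/S$. Its solution stays in $(0,1-S_1]$ and conserves $2\hat y/(1+\hat\xi\hat y)^2$. This quantity equals $M/r_1$ at $\hat\xi=0$, and $(1-\sigma^2)/2=M_0/r_1>0$ at $\hat\xi=1$. Smooth dependence on the parameter, together with (\ref{SdS}) and (\ref{m}), now gives
\begin{equation}
M=M_0+O(a_0^{-1}),\qquad m=M_0+O(a_0^{-1}).
\label{large}
\end{equation}
In particular $M\to\infty$, while $M<0$ at $a_0=\sqrt2$. \emph{Every $M>0$ therefore occurs for exactly one $a_0$.} For large masses $a_0/2M\to0.67$ and $r_1/2M\to1.11$, to two decimals.

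No additional layers are possible. A further layer starting at $r_2>r_1$ would be of type II. It would have $rcq=-\bar P$, with $\bar P(r_2)>0$ and $\bar P_r=w(r_2)r^2-1$. Since $\Delta<2$, we have $w(r_2)r_2^2>1$, so $\bar P$ stays positive and convex. By (\ref{convex}) the corresponding function $\Psi$ is strictly concave, and its only critical point is $r_2$. The layer could thus never end, and its $\Lambda>0$ excludes asymptotic flatness. \emph{The metrics constructed above are the only asymptotically flat layered continuations of the regular interior.}

Finally, (\ref{Mtilde}) and (\ref{m}) give $\tilde M$ as a function of $a_0$, and hence of $M$. By (\ref{large}),
\begin{equation}
\tilde M=8\exp\Bigl[\frac{4M}{a_c}-2+O\Bigl(\frac{a_c}M\Bigr)\Bigr].
\label{relation}
\end{equation}
For all $M\ge0$ we have $2m>x(a_0)>x(\sqrt2)$, and so
\begin{equation}
\tilde M>8(3-2\sqrt2)\,e^{2\sqrt2-2}>3 .
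\end{equation}
This proves (iii).

\section{Global structure: complete geodesics and a global frame}
\label{global}

Define $X$ by $dX=N\,dr$, and let $\mathcal F=N^2F$. In the interior $X=x/\phi_0$ up to a constant, so $X$ ranges over the whole real line. The derivatives $r_X=1/N$ and $\mathcal F_X=N\mathcal E/r$ are continuous and piecewise smooth. Thus the metric
\[
ds^2=\mathcal F\,dv^2-2\,dv\,dX-r^2d\Omega^2
\]
is $C^{1,1}$. Its algebraic curvature invariants are polynomials in
\[
\mathcal F_{XX},\quad\mathcal F_Xr_X/r,\quad\mathcal Fr_{XX}/r,\quad(1-F)/r^2 .
\]
These functions are piecewise continuous and vanish as $X\to\infty$. As $X\to-\infty$, the function $r-1$ and its derivatives decay exponentially, and by (\ref{Fint}) the four quantities tend to $0,0,0,1$. The invariants are therefore bounded.

Let $z(X)$ solve $z_X=2\kappa z/\mathcal F$, with a simple zero at the horizon and $z<0$ outside. Since $|\mathcal F|\le C(1+|X|)$, the integral of $1/\mathcal F$ diverges at both ends, and $z$ is a bijection of the real line. With $V=e^{\kappa v}$ and $UV=z$,
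\begin{equation}
ds^2=\omega^2dU\,dV-r^2d\Omega^2,\quad\omega^2=-\frac{\mathcal F}{\kappa^2z}>0 .
\label{kruskal}
\end{equation}
This $C^{1,1}$ metric is defined on the whole plane $\Sigma=\mathbb R^2$. Causal curves project to causal curves of the flat plane, and the spheres are compact. Hence $U+V=0$ is a Cauchy surface. The quadrant $U,V>0$, in which $r$ decreases to the future, is the black hole.

Consider a geodesic with affine parameter $\nu$, norm $j\in\{0,\pm1\}$, Killing energy $E$ and angular momentum $J$. It satisfies
\[
\Bigl(\frac{dX}{d\nu}\Bigr)^2=E^2-\mathcal F\Bigl(j+\frac{J^2}{r^2}\Bigr)\le C'(1+|X|),
\]
because $r>1$. So $X$ and $z$ stay bounded on bounded intervals of $\nu$. The geodesic equation for $V$ can be written as
\[
\frac d{d\nu}\Bigl(\omega^2\frac{dV}{d\nu}\Bigr)=V\Bigl[(\ln\omega^2)_z\Bigl(j+\frac{J^2}{r^2}\Bigr)+\Bigl(\frac{J^2}{r^2}\Bigr)_z\Bigr],
\]
and $U$ obeys the same equation. This is a linear equation with bounded coefficients. Thus $U$, $V$ and the velocity stay bounded on bounded intervals, and every geodesic is complete.

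The stationary tetrad (\ref{EF}) covers only $V>0$. No stationary frame can cover the bifurcation sphere, where time translations act as boosts. We therefore keep the metric, and change the frame inside the layer $a_0\le r\le r_1$. Write
\begin{equation}
\theta^0+\theta^1=\omega e^{-\eta}dV,\qquad\theta^0-\theta^1=\omega e^{\eta}dU .
\end{equation}
The Killing field is $K=\kappa(V\partial_V-U\partial_U)$, and $t=(2\kappa)^{-1}\ln|V/U|$. Outside the layer we take $\eta=\kappa t$, with $c=0$ in both interiors, $c=-1$ in the right exterior and $c=1$ in the left one. These are the solutions already found and their mirror images.

Inside the layer, (\ref{eom}) involves only the metric as long as $T$ keeps its constant value. For $V>0$ the coframe has the form (\ref{EF}), with $Q=\kappa\omega Ve^{-\eta}$ now depending on $v$, and $q=(Q+F/Q)/2$. Exterior differentiation gives
\begin{align*}
Z(r)&=-F_r/2+\partial_v\ln Q=-F_r/2+\kappa-K\eta,\\
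\dv(rc\,s)&=\partial_v(rc/Q)+\partial_r(rcq).
\end{align*}
By (\ref{T}), the condition on $T$ is
\begin{equation}
\partial_v\bigl[r(\ln Q+c/Q)\bigr]+\partial_r(rcq+P)=0 .
\label{cons}
\end{equation}
An equivalent form, valid in the whole layer by symmetry and continuity, is
\begin{equation}
\dv(rc\,s)=r(K\eta-\mu),\qquad\mu=\kappa+P_r/r>0 .
\label{master}
\end{equation}
It is invariant under the two reflections
\begin{align*}
(U,V,\eta,c)&\to(V,U,-\eta,-c),\\
(U,V,\eta,c)&\to(-V,-U,-\eta,c).
\end{align*}
We construct a solution with both symmetries, with $|c|\le1$, and with the required boundary values. Fix a smooth function $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Let $\epsilon>0$ be small.

\emph{The bifurcation sphere.} On the square $|U|,|V|\le3\epsilon$ choose
\[
\eta=[1-\zeta(z/\epsilon^2)]\,\mu t .
\]
This is smooth, since it vanishes for $z\le\epsilon^2/2$. Equation (\ref{master}) becomes the linear equation
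\[
(rc)'+\alpha\,rc=-r\mu\,\zeta(z/\epsilon^2)
\]
along the integral curves of $s$. We solve it with $c=0$ on the diagonal $U=V$, and call the solution $c_1$.

Along these curves $V$ increases and $U$ decreases. Each point is therefore joined to the diagonal by a curve on which both coordinates stay between their initial values. It follows that $c_1$ is smooth on the square, that $c_1\le0$ for $V\ge U$, and that $c_1=0$ for $U,V\ge\epsilon$. The quantities $\eta$ and $\epsilon\alpha$ are bounded uniformly in $\epsilon$, and the curves have length $O(\epsilon)$. Hence $c_1=O(\epsilon)$ and $q=O(\epsilon)$.

\emph{The horizons.} Consider the band $|z|<4\epsilon^2$. We keep the preceding solution for $|U|,|V|\le2\epsilon$. The rest of the band consists of four disjoint arms related by the reflections, so it suffices to treat $V\ge2\epsilon$, that is, $v\ge v_1=\kappa^{-1}\ln2\epsilon$. There we prescribe
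\[
c=c_1\,\zeta\bigl((v-v_1)/\delta\bigr)\le0,
\]
understood as zero for $v\ge v_1+\delta$, and solve (\ref{cons}) for $Q$.

For $c\le0$, the map $Q\mapsto D=\ln Q+c/Q$ is a diffeomorphism from $(0,\infty)$ onto $\mathbb R$. In terms of $D$, (\ref{cons}) is a scalar first order evolution equation in $v$. It contains $c$ and its $r$-derivative, but not $\partial_vc$. The $r$-derivatives of its coefficients are thus bounded independently of $\delta$, and its initial data are smooth on the larger interval $|z|\le5\epsilon^2$. The method of characteristics gives a smooth solution for $|z|<4\epsilon^2$, during a time which does not depend on $\delta$. For small $\delta$ this covers $[v_1,v_1+\delta]$, and $D$ changes there by $O(\delta)$.

By uniqueness, this solution agrees with the previous one for $v\le v_1+\delta/2$. For $v\ge v_1+\delta$ we have $c=0$, and (\ref{master}) is simply $K\eta=\mu$, which can be integrated for all later $v$.

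At $v_1$ we have $D=\ln\epsilon+O(1)$, and this persists up to $v_1+\delta$ if $\delta$ is small enough. Together with $c=O(\epsilon)$, it bounds $Q/\epsilon$ above and away from zero. As $F=O(\epsilon^2)$, we get $q=O(\epsilon)$ wherever $c\ne0$. Throughout the band, therefore,
\begin{equation}
|c|<1,\qquad\gamma:=-rcq=O(\epsilon^2).
\label{small}
\end{equation}

\emph{The inner edge.} For $3\epsilon^2\le z<4\epsilon^2$ the construction gives $c=0$ and $\eta=\mu t$. We use these same formulas all the way to $r=a_0$. There $\mu=\kappa$, as required.

\emph{The outer edge.} In the right exterior put $\psi=\eta-\kappa t$. Then $q=\sqrt F\cosh\psi$ and $p=\sqrt F\sinh\psi$, and (\ref{master}) reads
\[
\partial_t\bigl[r\psi+(\gamma/F)\tanh\psi\bigr]=\partial_r(P-\gamma).
\]
By symmetry $\psi=0$ at $t=0$, so this is equivalent to
\begin{equation}
r\psi+\frac\gamma F\tanh\psi=\int_0^t\partial_r(P-\gamma)\,dt .
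\label{psi}
\end{equation}
For $-4\epsilon^2<z\le-\epsilon^2$, the quantity $r\sqrt F$ is bounded below by a positive multiple of $\epsilon$. Since $c\le0<q$ there, (\ref{small}) gives
\begin{equation}
0\le\gamma<r\sqrt F
\label{window}
\end{equation}
for small $\epsilon$. The function
\[
\gamma_*=r\sqrt F\,\bigl[1-(1-r/r_1)^2\bigr]
\]
also satisfies (\ref{window}) for $r_h<r<r_1$. With a partition of unity in $r$, we pass smoothly from $\gamma$ for $z\ge-2\epsilon^2$ to $\gamma_*$ for $z\le-3\epsilon^2$. This preserves (\ref{window}).

The left side of (\ref{psi}) is an increasing diffeomorphism of $\psi\in\mathbb R$. So (\ref{psi}) defines a smooth $\psi$ which extends the solution in the band, and
\[
c=-\frac\gamma{r\sqrt F\cosh\psi}\in(-1,0]\qquad(r<r_1).
\]
By (\ref{tangency}) and (\ref{FP}), $P$ and $r\sqrt F$ are tangent at $r_1$. Hence $\partial_r(P-\gamma_*)=0$ there, which gives $\psi=0$ and $c=-1$. Near $r_1$, the function $1+c$ is $(r_1-r)^2$ times a smooth positive function. Thus $\chi=\arccos c$ is smooth up to the edge. The left exterior follows by reflection.

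On every edge $\eta=\kappa t$, so $K\eta=\kappa$ and $Z(r)=-F_r/2$, exactly as for the stationary frame. All the conditions (\ref{junction}) hold. We have obtained a real solution on the whole of $\mathbb R^2\times\mathbb S^2$, with $0<w<1$ everywhere. This completes the proof of (i) and (ii).

\section{Conclusions}
\label{conclusions}

The regular interior of BI gravity belongs to a real, asymptotically flat and geodesically complete vacuum black hole of any positive mass. Where the torsion scalar varies, the field equations fix the orientation of a stationary frame, and they fix it differently on the two sides of the horizon. A layer of constant $T$ connects the two orientations. Its edges are determined by the tangency condition (\ref{tangency}), and no matter is needed to support them.

The solution also settles the relation between the interior and exterior parameters left open in~\cite{BF2}. The Gaussian approach to the assembly space is confirmed, and its amplitude is fixed by the mass. The condition $\tilde M\ll1$, on which the BTZ description rests, fails for every positive mass in this family. The exact form (\ref{exact}) holds without that restriction.

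The result has limits. The tetrad is only Lipschitz at the edges of the layer. We have shown that this is unavoidable for stationary layered frames, but we have not excluded smoother solutions with less symmetry. The frame inside the layer is not unique. The global one contains boosts which grow with $|t|$, and for it we claim uniform bounds only for $T$ and the curvature invariants. Stability, formation by collapse and the thermodynamics of these black holes remain open.

\end{document}
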